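\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\trn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\DeclareMathOperator{\Cal}{Cal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\bs}{bs}
\allowdisplaybreaks

\begin{document}

\title[Dyadic compacta and Calkin algebras]{Algebras of Continuous Functions on Dyadic Compacta as Calkin Algebras}
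\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B03, 46B26, 46B28, 46J10.}

\begin{abstract}
Let $K$ be a dyadic compact space, for instance a compact group or a product of compact metric spaces. If the weight of $K$ is at most the continuum, then $C(K)$ is isometrically isomorphic to the Calkin algebra of a Banach space. If the weight of $K$ is larger, then $C(K)$ is not isomorphic to the Calkin algebra of any Banach space. In particular, not every commutative unital $C^*$-algebra is a Calkin algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Calkin algebra of a Banach space $X$ is the quotient $\Cal(X)=\LL(X)/\mathcal{K}(X)$ of its bounded operators by its compact operators. Argyros and Haydon \cite{AH} combined the methods of Bourgain and Delbaen \cite{BD} with those of Gowers and Maurey \cite{GM} to obtain a space with $\Cal(X)=\C$. Since then many algebras have been realized as Calkin algebras. They include $\ell_1(\N_0)$ (Tarbard, \cite{T}), infinite dimensional reflexive algebras (Motakis and Pelczar-Barwacz, \cite{MPB}), and the unitization of $\mathcal K(c_0)$ (Motakis and Puglisi, \cite{MP}).

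This paper concerns the algebras $C(K)$. Countable compacta were treated by Motakis, Puglisi, and Zisimopoulou \cite{MPZ}. Motakis \cite{M} then proved that $C(K)$ is isometrically a Calkin algebra for every compact metric space $K$, and asked for a non-separable example. Liu and Shen \cite{LS} gave one, namely $\ell_\infty=C(\beta\N)$, as a case of a theorem on bounded inverse limits of finite dimensional algebras. The algebras covered by that theorem are all dual spaces.

In the negative direction, Horv\'ath and Kania \cite{HK} found algebras $C(K)$ that are not Calkin algebras of spaces of a prescribed density. Acuaviva and Acuaviva \cite{AA} found unital Banach algebras that are not Calkin algebras of any space. Their examples are simple and non-commutative, so they do not decide whether every $C(K)$ is a Calkin algebra.

A compact Hausdorff space is \emph{dyadic} if it is a continuous image of a Cantor cube $\{0,1\}^I$. All compact metric spaces, all products of them, and all compact groups (\cite{Ku}) are dyadic. The metrizable compacta are exactly the dyadic ones whose weight $w(K)$ is countable. The first result raises the bound $\aleph_0$ in the theorem of Motakis to $\cc=2^{\aleph_0}$.

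\begin{thmA}\label{A}
Let $K$ be a dyadic compact space with $w(K)\leq\cc$. There is a Banach space $\X_K$, of density $\max\{\aleph_0,w(K)\}$, for which the following hold.
\begin{enumerate}[label=(\alph*),leftmargin=22pt]
\item The elements of $\X_K$ are sequences with finite dimensional coordinates, and each operator on $\X_K$ is a compact perturbation of a diagonal one.
\item There is an isomorphism of Banach algebras $\Psi$ from $C(K)$ onto $\Cal(\X_K)$.
\item After an equivalent renorming of $\X_K$, the map $\Psi$ is isometric.
\end{enumerate}
\end{thmA}

The second result shows that the bound $\cc$ is exact. No restriction is placed on the underlying Banach space.

\begin{thmA}\label{B}
In each of the following cases $C(K)$ is not isomorphic, even as an algebra, to the Calkin algebra of a Banach space.
\begin{enumerate}[label=(\alph*),leftmargin=22pt]
\item $K$ is dyadic and $w(K)>\cc$.
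\item $K=K_1\times K_2$, where $K_1$ is an infinite compact metric space and $K_2$ is any compact space with $w(K_2)>\cc$.
\end{enumerate}
\end{thmA}

\begin{corA}
For a dyadic compact space $K$, the algebra $C(K)$ is a Calkin algebra if and only if $w(K)\leq\cc$, and it then has an isometric realization.
\end{corA}

These are theorems of ZFC. They show, for example, that $C([0,1]^\kappa)$ is a Calkin algebra exactly when $\kappa\leq\cc$. Thus $C([0,1]^{\omega_2})$ is a Calkin algebra if and only if the continuum hypothesis fails. The case of a general non-dyadic $K$ of weight at most $\cc$ is not settled here. Also, unlike the spaces of \cite{M}, the spaces $\X_K$ are not claimed to be $\mathscr L_\infty$-spaces.

The proof of Theorem \ref{A} uses several earlier ideas. Rapidly increasing sequences, the two-step coding argument (which descends from \cite{MR} and \cite{GM}), and the splitting of a vector by weights come from \cite{AH}. From \cite{M} come the principle that functionals which almost commute with multiplication make diagonal operators bounded, and the renorming by a semigroup. Vector valued Bourgain-Delbaen sums were introduced by Zisimopoulou \cite{Z}. Coordinates in finite dimensional modules, and the use of unit vectors to identify a multiplier, appear in \cite{LS}. Adjoining non-convergent infinite sums to a separable space is in the spirit of the dual of Hagler's tree space \cite{H}. The new ingredients are a combinatorial substitute for the metric and an extension of a separable space by $c_0(C(K))$. The proof of Theorem \ref{B} is independent of the construction. It rests on a lifting theorem derived from linear Hahn-Banach extension operators.

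Section \ref{heur} explains the construction and proves the combinatorial lemma. Sections \ref{BDsec} and \ref{diag} define $\X_K$ and $\Psi$. Section \ref{impact} deduces Theorem \ref{A} from two statements, which are proved in Sections \ref{HI} and \ref{ops}. All the required Argyros-Haydon-type estimates are included. Theorem \ref{B} is proved in Section \ref{neg}, and Section \ref{problems} lists some problems.

Scalars are complex, operators are bounded and linear, and compact spaces are non-empty and Hausdorff. The notation $(p,q]$ refers to an interval of integers.

\section{Heuristic explanation and a lemma on the Cantor cube}\label{heur}

Put $\Lambda=\{0,1\}^\N$ and let $L=\{-1,1\}^\Lambda$, a compact group under pointwise multiplication. Call elements of $L$ \emph{disjoint} if the sets on which they equal $-1$ are pairwise disjoint. Let $D_l$ be the finite subgroup of those $t\in L$ for which $t(\lambda)$ depends only on the first $l$ digits of $\lambda$. Then $D_1\subset D_2\subset\cdots$ and $D=\bigcup_lD_l$ is dense in $L$. Let $\PP$ be the dense subalgebra of $C(L)$ consisting of the functions that depend on finitely many coordinates.

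Until the end of Section \ref{ops}, $K$ is dyadic and $w(K)\leq\cc$. Then $C(K)$ is a closed unital subalgebra of some $C(\{0,1\}^I)$. It has a dense subset of size at most $\cc$, and each continuous function on a cube depends on countably many coordinates. So one may take $|I|=\cc$ and regard $C(K)$ as a closed unital subalgebra of $C(L)$.

Two difficulties arise when $K$ is not metrizable. The first is to single out $C(K)$ among the many functions that act diagonally on a space with countably many coordinates. For this, vectors $z_1,z_2,\ldots$ of infinite support, and their multiples by $C(K)$, are adjoined to a separable space $\X_0$. The quotient by $\X_0$ is $c_0(C(K))$, and the multiplier of an operator $T$ is read off from the classes of the vectors $Tz_i$.

The second difficulty is that $\X_K$ must not contain $c_0$ (see Lemma \ref{noc0}), although its quotient does. This calls for functionals on $C(L)$ that are small on each fixed function, yet detect every weakly null sequence. On a metric space the differences $f(t)-f(t')$, with $t'$ near $t$, do this. On $L$ they are replaced by
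\[
f\mapsto f(t)-\frac1N\sum_{j=1}^Nf(tu_j),\qquad u_1,\ldots,u_N\text{ disjoint}.
\]
The Lipschitz constant is replaced by the \emph{block sensitivity}
\[
\bs(g)=\sup\Big\{\sum_{j=1}^N|g(tu_j)-g(t)|:\ N\in\N,\ t\in L,\ u_1,\ldots,u_N\in L\text{ disjoint}\Big\},
\]
a notion due to Nisan \cite{N} in the case of Boolean functions. If $g$ depends on $r$ coordinates then $\bs(g)\leq2r\|g\|_\infty$. Also, $\bs(fg)\leq\bs(f)\|g\|_\infty+\|f\|_\infty\bs(g)$. Therefore
\[
\|g\|_{(p)}=\|g\|_\infty+2^{-p}\bs(g),\qquad p=0,1,\ldots,
\]
are submultiplicative norms on $\PP$ that decrease to $\|\cdot\|_\infty$, and $\|1\|_{(p)}=1$.

\begin{lem}\label{sens}
Let $(f_k)_k$ be weakly null in $C(L)$ and let $N\in\N$. Then
\[
\limsup_k\|f_k\|_\infty\leq\limsup_k\ \sup\Big|f_k(t)-\frac1N\sum_{j=1}^Nf_k(tu_j)\Big|,
\]
where the supremum is over $t\in D$ and disjoint $u_1,\ldots,u_N\in D$.
\end{lem}

\begin{proof}
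By perturbing, assume $f_k\in\PP$. The supremum is then unchanged if $D$ is replaced by $L$, because finitely many elements of $\Lambda$ are distinguished by their first $l$ digits when $l$ is large.

Let $0<\e<\delta<\limsup_k\|f_k\|_\infty$. Pass to a subsequence and choose $t_k\in L$ with $|f_k(t_k)|>\delta$. The $f_k$ together depend on countably many coordinates, so it may be assumed that $(t_k)_k$ converges on these coordinates to some $t\in L$. After passing to a further subsequence, there are finite sets $\emptyset=F_0\subset F_1\subset\cdots$ such that $f_k$ depends only on $F_k$ and $t_k=t$ on $F_{k-1}$. Let $v_k$ equal $tt_k$ on $F_k$ and $1$ elsewhere. Then $v_k=1$ outside $F_k\setminus F_{k-1}$ and $|f_k(tv_k)|>\delta$.

Start with $u_1=\cdots=u_N=1$ and do the following for $k=1,2,\ldots$. If $|f_k(tv_ku_j)|\geq\e$ for some $j$, select one such $j$ and replace $u_j$ by $v_ku_j$. Otherwise change nothing. The $u_j$ remain disjoint, and after step $k$ they no longer change on $F_k$.

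If some $j$ were selected infinitely often, the pointwise limit $u$ of $u_j$ would satisfy $|f_k(tu)|\geq\e$ for infinitely many $k$. This is impossible for a weakly null sequence. Hence at every sufficiently late step $k$ one has $|f_k(tv_ku_j)|<\e$ for all $j$. The supremum for such a $k$ exceeds $\delta-\e$.
\end{proof}

\section{A Bourgain-Delbaen space with module coordinates}\label{BDsec}

Put $m_1=8$, $n_0=1$, and for $h\in\N$ let
\begin{equation}\label{param}
m_{h+1}=m_h^2,\qquad c_h=(4n_{h-1})^{1+\log_2m_{h+1}},\qquad n_h=4n_{h-1}c_hm_h^4.
\end{equation}
A \emph{$q$-module} is a finite dimensional normed space with a unital action of $C(D_q)$ such that $\|fv\|\leq\|f\|_\infty\|v\|$. By restriction of functions, $C(L)$ and the algebras $C(D_l)$, $l\geq q$, act on it too. The only examples needed are $C(D_l)$ for $l\leq q$, the space $\C_t=\C$ with the action $fv=f(t)v$ for $t\in D_q$, and finite $\ell_1$-sums of these.

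\subsection{Nodes and tests}
For each $q\in\N$ there will be finitely many \emph{nodes} $\ga$ of rank $q$. Each comes with a $q$-module $M_\ga$ and a linear map $e_\ga:V\to M_\ga$, where $V=\prod_\ga M_\ga$ is the product over all nodes. For $0\leq p<q$ there will also be finitely many \emph{tests on $(p,q]$}. A test $b$ is a linear map from $V$ to a $q$-module $M(b)$. These maps only involve coordinates of rank at most $q$. The next two definitions form a single recursion on $q$, in which the nodes of rank $q$ are defined before the tests on the intervals $(p,q]$.

\begin{dfn}\label{nodes}
The \emph{ground nodes} of rank $q$ are the pairs $\ga=(q,i)$ with $1\leq i\leq q$. They have weight $0$, module $M_\ga=C(D_q)$, and $e_\ga x=x(q,i)$.

A \emph{chain} of weight $h\in\N$ and rank $q$ is a sequence
\[
\ga=(h;b_1,p_1;\ldots;b_a,p_a),\qquad0\leq a\leq n_h,\quad h=p_0<p_1<\cdots<p_a=q,
\]
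in which $b_r$ is a test on $(p_{r-1},p_r-1]$. Its initial segments are denoted by $\ga_0=(h),\ga_1,\ldots,\ga_a=\ga$. If $h$ is odd, it is further required that each $b_r$ is of the form $e_\eta$, for a non-empty chain $\eta$ of weight $\sigma(\ga_{r-1})$.

The coding function $\sigma$ is an injection from the chains into $2\N$. At stage $q$ it is extended to the chains of rank $q$ in such a way that
\begin{equation}\label{code}
\sigma(\ga)>\rank(\ga)\quad\text{and}\quad m_{\sigma(\ga)}\geq n_h^2,\quad\text{where $h$ is the weight of $\ga$}.
\end{equation}

An empty chain ($a=0$) is not a node, and $e_{\ga_0}=0$ by convention. A non-empty chain is a node, with $M_\ga=(M(b_1)\oplus\cdots\oplus M(b_a))_{\ell_1}$ and
\begin{equation}\label{eval}
e_\ga x=\sum_{r=1}^ax(\ga_r)+\frac1{m_h}\sum_{r=1}^ab_rx.
\end{equation}
Here $M(b_r)$ is the $r$'th summand of $M_\ga$ and $M_{\ga_r}$ is the sum of the first $r$ summands.
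\end{dfn}

\begin{dfn}\label{tests}
The \emph{basic tests} on $(p,q]$ are the following maps.
\begin{enumerate}[label=(T\arabic*),leftmargin=32pt]
\item $x\mapsto x(l,i)\in C(D_l)$, where $p<i\leq l\leq q$.
\item $x\mapsto x(l,i)-x(l',i)|_{D_l}\in C(D_l)$, where $i\leq l$ and $p<l<l'\leq q$.
\item $x\mapsto x(l,i)(t)-N^{-1}\sum_{j=1}^Nx(l,i)(tu_j)\in\C_t$, where $i\leq l$, $p<l\leq q$, $2^p\leq N\leq2^q$, $t\in D_l$, and $u_1,\ldots,u_N\in D_l$ are disjoint.
\item $x\mapsto x(\ga)\in M_\ga$, where $\ga$ is a non-empty chain with rank in $(p,q]$.
\item $x\mapsto e_\ga x-e_{\ga_r}x\in M_\ga$, where $\ga$ is a chain and $r\geq0$ satisfies $p\leq\rank(\ga_r)<\rank(\ga)\leq q$.
\end{enumerate}
When a basic test $b$ first appears, fix a dense sequence in the unit ball of $M(b)$ that starts with $0$. The \emph{tests} on $(p,q]$ are the maps
\[
x\mapsto bx-x(l,i)v\in M(b),
\]
where $p<i\leq l\leq q$, $b$ is a basic test on $(p,l]$, and $v$ is one of the first $l$ terms of that sequence.
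\end{dfn}

Basic tests are tests, and a (basic) test on an interval is also one on every larger interval. A test is \emph{beyond $p$} if it is a test on $(p,q]$ for some $q$. Taking $r=0$ in (T5) shows that, for a non-empty chain $\ga$ of weight $h$, the map $e_\ga$ is a basic test on $(h,\rank(\ga)]$.

\subsection{The norm}
For $x\in V$ put $\|x\|_0=0$ and
\begin{gather*}
\|x\|_q=\max_{\rank(\ga)\leq q}\|e_\ga x\|,\qquad\|x\|=\sup_q\|x\|_q,\qquad G(x)=\sup_{i\leq l}\|x(l,i)\|,\\
\nu_p(x)=\sup\{\|bx\|:b\text{ is a basic test beyond }p\}.
\end{gather*}
Every test $b$ beyond $p$ satisfies $\|bx\|\leq2\nu_p(x)$. Since $e_\ga x-x(\ga)$ depends only on coordinates of rank less than $\rank(\ga)$, the map $x\mapsto(e_\ga x)_\ga$ is a triangular bijection of $V$. Hence $V_\infty=\{x\in V:\|x\|<\infty\}$ is a Banach space.

For $g\in C(L)$ let $gx=(g\,x(\ga))_\ga$. For $i\in\N$ define $z_i\in V$ by $z_i(l,i)=1$ for all $l\geq i$, with all other coordinates zero.

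\begin{lem}\label{testlem}
Let $b$ be a test on $(p,q]$.
\begin{enumerate}[label=(\roman*),leftmargin=24pt]
\item The value $bx$ depends only on the coordinates with rank in $(p,q]$, and $\|bx\|\leq4\|x\|_q$. If $b$ is basic then $\|bx\|\leq3\|x\|_q$.
\item If $i\notin(p,q]$ then $bz_i=0$.
\item For $g\in\PP$ and $x\in V_\infty$, $\|b(gx)-g\,bx\|\leq2^{-p}\bs(g)\|x\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Use induction on $q$. The term $x(l,i)v$ in a test has norm at most $\|x\|_q$, commutes with $g$, and has $i,l\in(p,q]$. So it suffices to treat basic tests.

For (T1)--(T3), statements (i) and (ii) are immediate, since (T2) and (T3) annihilate constants. Tests of types (T1), (T2), and (T4) commute with $g$. For (T3),
\[
|b(gx)-g(t)bx|\leq\frac1N\sum_{j=1}^N|g(tu_j)-g(t)|\,\|x\|\leq2^{-p}\bs(g)\|x\|.
\]
A test of type (T4) vanishes on every $z_i$, and $x(\ga)=e_\ga x-e_{\ga_{a-1}}x-m_h^{-1}b_ax$ has norm at most $(2+4/8)\|x\|_q$. A test of type (T5) satisfies $\|bx\|\leq2\|x\|_q$ and $bx=\sum_{s>r}x(\ga_s)+m_h^{-1}\sum_{s>r}b_sx$. The remaining claims follow from the inductive hypothesis for the $b_s$ and from $m_h^{-1}\sum_{s>r}2^{-p_{s-1}}\leq2^{-p}$.
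\end{proof}

The following inequality is used throughout the paper.

\begin{prop}
For every $x\in V$ and $p\geq0$,
\begin{equation}\label{master}
\|x\|\leq\max\big\{G(x),\ 2\|x\|_p+4\nu_p(x)\big\}.
\end{equation}
\end{prop}

\begin{proof}
Let $\ga$ be a non-empty chain of weight $h$ with $p<\rank(\ga)\leq q$, and let $r\geq1$ be least with $p_r>p$. Then
\begin{equation}\label{split}
e_\ga x=e_{\ga_{r-1}}x+x(\ga_r)+(e_\ga-e_{\ga_r})x+m_h^{-1}b_rx.
\end{equation}
The chain $\ga_{r-1}$ is empty or has rank at most $p$. Each of the two middle terms is zero or the value of a basic test beyond $p$. The last term has norm at most $\|x\|_q/2$. Thus
\[
\|x\|_q\leq\max\{G(x),\ \|x\|_p+2\nu_p(x)+\|x\|_q/2\}.
\]
Since $\|x\|_q$ is finite and $q$ is arbitrary, \eqref{master} follows.
\end{proof}

Let $P_p$ be the projection that keeps the coordinates of rank at most $p$, and let $R_p=I-P_p$. Lemma \ref{testlem} gives $\nu_p(P_px)=0$ and $\nu_i(z_i)=0$. Also, $\|z_i\|_i=1$. By \eqref{master},
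\[
\|P_px\|\leq2\|x\|_p,\qquad\|R_p\|\leq3,\qquad\|z_i\|\leq2.
\]

\section{The space $\X_K$ and its diagonal operators}\label{diag}

An operator is called \emph{diagonal} if it multiplies each coordinate $x(\ga)$ by a function in $C(L)$, which may depend on $\ga$. A norm limit of diagonal operators is diagonal, because each $M_\ga$ is finite dimensional.

\subsection{Definition of $\X_K$}

\begin{prop}\label{bounded}
For $g\in\PP$ the map $\hat g:x\mapsto gx$ is bounded on $V_\infty$, and $\|\hat gR_p\|\leq36\|g\|_{(p)}$ for all $p\geq0$.
\end{prop}

\begin{proof}
Let $x=R_px\in V_\infty$. Then $\|gx\|_p=0$ and $G(gx)\leq\|g\|_\infty\|x\|$. By Lemma \ref{testlem}, $\nu_p(gx)\leq3\|g\|_{(p)}\|x\|$. So \eqref{master} gives $\|gx\|\leq12\|g\|_{(p)}\|x\|$. It remains to recall that $\|R_p\|\leq3$ and $R_0=I$.
\end{proof}

Let $\X_0$ be the closure in $V_\infty$ of the finitely supported vectors. Let $\X_L$ be the closed linear span of $\X_0$ and $\{gz_i:g\in\PP,\ i\in\N\}$. Both spaces are invariant under the commuting operators $\hat g$ and $P_p$. Write $c_0(E)$ for the space of null sequences in a Banach space $E$.

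\begin{prop}\label{quot}
There is a quotient map $Q:\X_L\to c_0(C(L))$ with kernel $\X_0$ such that $Q(\sum_{i\leq n}g_iz_i)=(g_1,\ldots,g_n,0,\ldots)$ for $g_i\in\PP$. Every $x\in\X_L$ satisfies
\begin{equation}\label{limits}
\lim_p\nu_p(x)=0\quad\text{and}\quad\lim_l\big\|x(l,i)-(Qx)_i|_{D_l}\big\|=0\quad\text{for all }i\in\N.
\end{equation}
\end{prop}

\begin{proof}
Let $x=\sum_{i\leq n}g_iz_i$. For $p\geq n$, Lemma \ref{testlem} gives
\[
\nu_p(R_px)=\nu_p(x)\leq2^{1-p}\sum_i\bs(g_i).
\]
By \eqref{master}, $\mathrm{dist}(x,\X_0)\leq\limsup_p\|R_px\|\leq\max_i\|g_i\|_\infty$. The reverse inequality holds because $D$ is dense and $\lim_l\|y(l,i)\|=0$ for $y\in\X_0$. So the formula extends to an isometry of $\X_L/\X_0$ onto $c_0(C(L))$. Finally, \eqref{limits} holds for $x$ as above and for finitely supported vectors, and hence on $\X_L$ by density.
\end{proof}

\begin{dfn}
Let $\X_K=Q^{-1}\big(c_0(C(K))\big)$.
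\end{dfn}

This space contains $\X_0$ and all the $z_i$. It has density $\max\{\aleph_0,w(K)\}$, since $\X_0$ is separable and $\X_K/\X_0=c_0(C(K))$.

\subsection{The homomorphism $\Psi$}

\begin{prop}\label{Psi}
There are an equivalent norm $\trn{\cdot}$ on $\X_K$ and a contractive unital homomorphism $\Psi:C(K)\to\Cal(\X_K,\trn\cdot)$ with the following property. Each class $\Psi(f)$ contains a diagonal operator $T_f$ such that $(QT_fx)_i=f\cdot(Qx)_i$ for all $x$ and $i$.
\end{prop}

\begin{proof}
Let $\mathcal S=\{\hat gR_p:p\geq0,\ g\in\PP,\ \|g\|_{(p)}\leq1\}$. This set contains the identity and is bounded by Proposition \ref{bounded}. It is closed under products, because $R_pR_q=R_{\max\{p,q\}}$ and the norms $\|\cdot\|_{(p)}$ are submultiplicative and decreasing. Hence $\trn x=\sup_{S\in\mathcal S}\|Sx\|$ is an equivalent norm on $\X_L$ for which $\trn{\hat gR_p}\leq\|g\|_{(p)}$.

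Let $\mathcal A$ be the closed subalgebra of $\LL(\X_L,\trn\cdot)$ generated by all $\hat g$ and $P_p$. It is commutative and consists of diagonal operators. The closure $\mathcal J$ of $\bigcup_pP_p\mathcal A$ is an ideal of $\mathcal A$ whose members are compact and have range in $\X_0$. The class of $\hat g$ in $\mathcal A/\mathcal J$ has norm at most $\inf_p\trn{\hat gR_p}\leq\|g\|_\infty$. Thus $g\mapsto\hat g+\mathcal J$ extends to a contractive unital homomorphism from $C(L)$ to $\mathcal A/\mathcal J$.

Let $T_f\in\mathcal A$ represent the image of $f$. It is a limit of operators $\hat g_n+J_n$ with $g_n\to f$ and $J_n\in\mathcal J$. Therefore $(QT_fx)_i=f\cdot(Qx)_i$. If $f\in C(K)$, it follows that $T_f$ leaves $\X_K$ invariant. Define $\Psi(f)$ to be the class of $T_f|_{\X_K}$. Members of $\mathcal J$ restrict to compact operators on $\X_K$, so $\Psi$ is well defined and has the stated properties.
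\end{proof}

All estimates below refer to the original norm $\|\cdot\|$.

\section{Consequences of the conditional structure}\label{impact}

The chains of odd weight are responsible for the next two theorems. Their proofs are given in Section \ref{ops}.

\begin{thm}\label{symbol}
For every $T\in\LL(\X_K)$ the limit $\varphi_T=\lim_i(QTz_i)_i$ exists in the norm of $C(K)$.
\end{thm}

\begin{thm}\label{compact}
The kernel of the linear map $T\mapsto\varphi_T$ is $\mathcal K(\X_K)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{A}]
Proposition \ref{Psi} gives $\varphi_{T_f}=f$ for $f\in C(K)$. By Theorem \ref{compact}, $\Psi$ is injective and $T-T_{\varphi_T}$ is compact for every $T\in\LL(\X_K)$. This proves (a) and (b). An algebra isomorphism preserves the spectral radius, so $\Psi(f)$ has norm at least $\|f\|_\infty$ in $\Cal(\X_K,\trn\cdot)$. Since $\Psi$ is contractive, (c) follows.
\end{proof}

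\section{Estimates from HI methods}\label{HI}

\subsection{Lower estimates}
The first result says that late tests detect all weakly null sequences, including those outside $\X_0$. This is where Lemma \ref{sens} is used.

\begin{prop}\label{norming}
If $(y_k)_k$ is weakly null in $\X_L$ and $p\geq0$, then
\[
\limsup_k\|y_k\|\leq4\limsup_k\nu_p(y_k).
\]
\end{prop}

\begin{proof}
Put $\e=\limsup_k\nu_p(y_k)$ and $f_{k,i}=(Qy_k)_i$. By \eqref{limits}, one may let $l\to\infty$ in (T1) and (T3), and $l'\to\infty$ in (T2).

From (T1), $\|f_{k,i}\|_\infty\leq\nu_p(y_k)$ for $i>p$. For $i\leq p$ the sequence $(f_{k,i})_k$ is weakly null, so (T3) with $N=2^p$ and Lemma \ref{sens} give $\limsup_k\|f_{k,i}\|_\infty\leq\e$. From (T2), $\|y_k(l,i)-f_{k,i}|_{D_l}\|\leq\nu_p(y_k)$ whenever $l>p$ and $i\leq l$. Finally, $\|y_k\|_p\to0$, since this seminorm depends on finitely many finite dimensional coordinates. Hence $\limsup_kG(y_k)\leq2\e$, and \eqref{master} completes the proof.
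\end{proof}

A \emph{block on $(p,q]$} is a vector $x'+\sum_{p<i\leq q}\lambda_iz_i$, where the $\lambda_i$ are scalars and $x'$ is supported on nodes with rank in $(p,q]$. Blocks belong to $\X_K$. By Lemma \ref{testlem}, a test on one interval vanishes on every block on a disjoint interval.

\begin{lem}\label{chain}
Let $\ga=(h;b_1,p_1;\ldots;b_n,p_n)$ be a chain. Suppose that $y_1,\ldots,y_n\in\X_L$ satisfy $\|y_r\|_{p_{r-1}}\leq\e$ and $\nu_{p_r-1}(y_r)\leq\e$ for all $r$. Then
\[
\bigg|\,\Big\|e_\ga\Big(\sum_{r=1}^ny_r\Big)\Big\|-\frac1{m_h}\sum_{r=1}^n\|b_ry_r\|\,\bigg|\leq4n^2\e.
\]
If each $y_r$ is a block on $(p_{r-1},p_r-1]$, the hypothesis holds with $\e=0$.
\end{lem}

\begin{proof}
For $s<r$, Lemma \ref{testlem} gives $\|y_r(\ga_s)\|\leq3\e$ and $\|b_sy_r\|\leq4\e$. Also, $\|y_r(\ga_s)\|\leq\e$ for $s\geq r$ and $\|b_sy_r\|\leq2\e$ for $s>r$. The remaining terms of \eqref{eval} are the $m_h^{-1}b_ry_r$. They lie in different summands of the $\ell_1$-sum $M_\ga$.
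\end{proof}

\begin{lem}\label{game}
Let $h$ be even and $\delta>0$. Suppose that $y_1,\ldots,y_{n_h}$ are to be selected in turn, each from a weakly null sequence in $\X_L$ whose terms have norm at least $\delta$. Each sequence may depend on the earlier selections. Then the selections can be made so that $\|\sum_ry_r\|\geq\delta n_h/(6m_h)$. In particular, $\X_L$ does not contain $c_0$.
\end{lem}

\begin{proof}
Fix a small $\e>0$ and put $p_0=h$. Given $p_{r-1}$, use Proposition \ref{norming} to select $y_r$ and a basic test $b_r$ beyond $p_{r-1}$ with $\|y_r\|_{p_{r-1}}\leq\e$ and $\|b_ry_r\|\geq\delta/5$. By \eqref{limits}, there is $p_r$ such that $b_r$ is a test on $(p_{r-1},p_r-1]$ and $\nu_{p_r-1}(y_r)\leq\e$. Since $h$ is even, these data form a chain, and Lemma \ref{chain} gives the estimate. A copy of the basis of $c_0$ would violate it for large $h$, by selecting from successive tails.
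\end{proof}

\begin{prop}\label{fromCK}
Every operator $S:c_0(C(K))\to\X_K$ is compact.
\end{prop}

\begin{proof}
The domain is $C_0(\N\times K)$ and the range space does not contain $c_0$. By Pe\l czy\'nski's theorem, $S$ is weakly compact. By the Bartle-Dunford-Schwartz theorem, there is a probability measure $\mu$ such that $S^*$ maps the dual unit ball to a uniformly integrable subset of $L_1(\mu)$ (see \cite[Chapter VI]{DU} for both results). Thus $S^{**}$ induces a weak$^*$-to-weak continuous extension $S:L_\infty(\mu)\to\X_K$ of the same norm. Moreover, $\|S(f1_B)\|\to0$ as $\mu(B)\to0$, uniformly over $|f|\leq1$.

Suppose that $S$ is not compact. Take a sequence in the unit ball with separated images, pass to a subsequence that converges weakly in $L_2(\mu)$, and take half-differences. This gives $\delta>0$ and a weak$^*$-null sequence $(f_k)_k$ with $|f_k|\leq1$ and $\|Sf_k\|\geq2\delta$. Choose $\lambda>0$ such that $\|S(f1_B)\|\leq\delta$ whenever $|f|\leq1$ and $\mu(B)\leq2/\lambda^2$.

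Let $h$ be even and $n=n_h$. Starting with $g_0=0$, define
\[
B_r=\{|g_{r-1}|\leq\lambda\sqrt n\},\qquad g_r=g_{r-1}+f_{k_r}1_{B_r},\qquad1\leq r\leq n,
\]
where $k_r$ is chosen as follows. Assume that $\int|g_{r-1}|^2d\mu\leq2(r-1)$. By Chebyshev's inequality, the complement of $B_r$ has measure at most $2/\lambda^2$. So $(S(f_k1_{B_r}))_k$ is weakly null and its terms have norm at least $\delta$. For all large $k$ one has $\int|g_{r-1}+f_k1_{B_r}|^2d\mu\leq2r$. Select $k_r$ among these $k$ according to Lemma \ref{game}.

By induction, $|g_r|\leq\lambda\sqrt n+1$ for all $r$. Therefore
\[
\frac{\delta n_h}{6m_h}\leq\|Sg_n\|\leq\|S\|\big(\lambda\sqrt{n_h}+1\big).
\]
This fails for large $h$, because $n_h\geq m_h^4$.
\end{proof}

\subsection{Rapidly increasing sequences}

\begin{dfn}
A finite sequence $(x_k)_{k=1}^n$ is a \emph{$C$-RIS} if there are integers $0\leq q_0<\cdots<q_n$ such that $x_k$ is a block on $(q_{k-1},q_k]$, $\|x_k\|\leq C$, and $\|e_\ga x_k\|\leq C/m_j$ for all chains $\ga$ of weight $j\leq q_{k-1}$.
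\end{dfn}

For an interval $I\subset\{1,\ldots,n\}$ write $x_I=\sum_{k\in I}x_k$. Let $\ga$ be a chain of weight $j$. If $q_k\leq j$ then $e_\ga x_k=0$. So $\|e_\ga x_k\|\leq C/m_j$ for all but at most one $k$, and
\begin{equation}\label{direct}
\|e_\ga x_I\|\leq C\big(1+|I|/m_j\big).
\end{equation}

Suppose now that $j<h$ and $\ga=(j;b_1,p_1;\ldots;b_a,p_a)$. At most $n_{h-1}+1$ of the intervals $(q_{k-1},q_k]$ meet $\{p_0,\ldots,p_a\}$. Each of the others either misses $[p_0,p_a]$, and then $e_\ga x_k=0$, or lies in some $(p_{r-1},p_r-1]$, and then $e_\ga x_k=m_j^{-1}b_rx_k$. Hence there are at most $n_{h-1}$ disjoint intervals $I_r\subset I$ such that
\begin{equation}\label{low}
\|e_\ga x_I\|\leq(n_{h-1}+1)C+\frac4{m_j}\sum_r\|x_{I_r}\|.
\end{equation}

The next lemma takes the place of the basic inequality of \cite{AH}.

\begin{lem}\label{basic}
Let $(x_k)_k$ be a $C$-RIS, $h\in\N$, and $\theta\geq1/m_{h+1}$. Suppose that $\|e_\ga x_I\|\leq C(1+\theta|I|)$ for all intervals $I$ and all chains $\ga$ of weight $h$. Then $\|x_I\|\leq C(c_h+2\theta|I|)$ for all intervals $I$.
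\end{lem}

\begin{proof}
Put $N=n_{h-1}$. It is shown by induction on $d\geq0$ that
\[
\|x_I\|\leq C\big((4N)^{d+1}+(\theta+2^{-d})|I|\big)\quad\text{for all }I.
\]
The case $d=0$ is the triangle inequality. Assume the statement for $d$ and consider $\|e_\ga x_I\|$ for a node $\ga$.

If $\ga=(l,i)$, then $e_\ga x_k=0$ unless $l$ or $i$ lies in $(q_{k-1},q_k]$, so $\|e_\ga x_I\|\leq2C$. For a chain of weight at least $h$, the hypothesis and \eqref{direct} give the bound $C(1+\theta|I|)$. For a chain of weight less than $h$, \eqref{low} gives the bound
\[
C\big(N+1+\tfrac12N(4N)^{d+1}+\tfrac12(\theta+2^{-d})|I|\big).
\]
Each of these is at most the bound required for $d+1$. Now take $d=\log_2m_{h+1}$.
\end{proof}

A \emph{$(C,h)$-average} is a vector $y=(m_h/n_h)\sum_{k=1}^{n_h}x_k$, where $(x_k)_{k=1}^{n_h}$ is a $C$-RIS.

\begin{lem}\label{average}
A $(C,h)$-average $y$ satisfies $\|y\|\leq3C$. For every non-empty chain $\ga$ one has $\|y(\ga)\|\leq C/m_h$. If $\ga$ has weight $j\neq h$, then $\|e_\ga y\|\leq9C/\min\{m_j,m_h\}$.
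\end{lem}

\begin{proof}
By \eqref{direct}, Lemma \ref{basic} applies with $\theta=1/m_h$. Thus $\|x_I\|\leq C(c_h+2|I|/m_h)$, and $\|y\|\leq3C$ by \eqref{param}. At most one $x_k(\ga)$ is non-zero, so $\|y(\ga)\|\leq3Cm_h/n_h\leq C/m_h$. If $j>h$, then \eqref{direct} gives $\|e_\ga y\|\leq2C/m_h$. If $j<h$, then \eqref{low} gives
\[
\|e_\ga y\|\leq C\frac{m_h}{n_h}\Big(n_{h-1}+1+\frac{n_{h-1}c_h}2\Big)+\frac{8C}{m_j}\leq\frac C{m_h^3}+\frac{8C}{m_j}\leq\frac{9C}{m_j}.\qedhere
\]
\end{proof}

\begin{dfn}
An infinite sequence $(x_k)_k$ is \emph{regular}, with constant $C$, if the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=24pt]
\item $\|x_k\|\leq C$, and $x_k$ is a block on an interval whose left endpoint tends to infinity with $k$.
\item For each $j\in\N$ there is $k_0$ such that $\|e_\ga x_k\|\leq C/m_j$ for all $k\geq k_0$ and all chains $\ga$ of weight $j$.
\end{enumerate}
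\end{dfn}

Subsequences and termwise sums of regular sequences are regular. If $i_k\to\infty$ then $(z_{i_k})_k$ is regular with constant $8$, because at most one term $b_rz_i$ in \eqref{eval} is non-zero. Every subsequence of a regular sequence contains a $C$-RIS of length $n_h$, whose arithmetic mean has norm at most $3C/m_h$. Since $h$ is arbitrary, regular sequences are weakly null.

\section{Operators on $\X_K$}\label{ops}

Fix $T\in\LL(\X_K)$. A sequence of tests $(b_k)_k$ is called \emph{escaping} if, for each $p$, all but finitely many $b_k$ are beyond $p$.

\subsection{Images of regular sequences}

\begin{prop}\label{killer}
Let $(x_k)_k$ be regular and let $(b_k)_k$ be an escaping sequence of tests. If $\|b_kx_k\|\to0$, then $\|b_kTx_k\|\to0$.
\end{prop}

\begin{proof}
Let $C$ be the constant of $(x_k)_k$. If the conclusion fails, pass to a subsequence such that $\|b_kTx_k\|\geq\delta>0$ for all $k$.

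\smallskip
\textbf{Step 1:} For every even $h$ and $\e>0$ there are a chain $\eta$ of weight $h$ and a $(C,h)$-average $y$, which is a block on $(h,\rank(\eta)]$, such that
\[
\|e_\eta y\|\leq\e,\qquad\|e_\eta Ty\|\geq\delta/2,\qquad\|Ty\|_h\leq\e.
\]

Fix $\e'>0$ and put $p_0=h$. Given $p_{r-1}$, choose $k_r$ so large that $b_{k_r}$ is beyond $p_{r-1}$, $x_{k_r}$ is a block on an interval after $p_{r-1}$, and $\|e_\ga x_{k_r}\|\leq C/m_j$ for all chains $\ga$ of weight $j\leq p_{r-1}$. Require also that $\|b_{k_r}x_{k_r}\|\leq\e'$ and $\|Tx_{k_r}\|_{p_{r-1}}\leq\e'$. The latter is possible because $(Tx_k)_k$ is weakly null. Then choose $p_r$ so large that $b_{k_r}$ is a test and $x_{k_r}$ is a block on $(p_{r-1},p_r-1]$, and $\nu_{p_r-1}(Tx_{k_r})\leq\e'$.

After $n_h$ steps this yields a chain $\eta$ and a $C$-RIS. Let $y$ be the corresponding average. By Lemma \ref{chain}, $\|e_\eta y\|\leq\e'$ and $\|e_\eta Ty\|\geq\delta-4m_hn_h\e'$. Also, $\|Ty\|_h\leq m_h\e'$. It suffices to take $\e'$ small.

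\smallskip
\textbf{Step 2:} For every odd $h$ there is $w\in\X_K$ with $\|w\|\leq42Cn_h/m_h^2$ and $\|Tw\|\geq\delta n_h/(4m_h)$.

Put $n=n_h$ and fix $0<\e\leq\min\{C/n,\ \delta/(16nm_h)\}$. Start with $\ga_0=(h)$ and $p_0=h$. Given $\ga_{r-1}$, of rank $p_{r-1}$, apply Step 1 with $\e$ and the weight $h_r=\sigma(\ga_{r-1})>p_{r-1}$ to obtain $\eta_r$ and $y_r$. Choose $p_r>\rank(\eta_r)$ with $\nu_{p_r-1}(Ty_r)\leq\e$. Then $e_{\eta_r}$ is a test on $(p_{r-1},p_r-1]$, so appending $(e_{\eta_r},p_r)$ to $\ga_{r-1}$ gives a chain $\ga_r$. Put $w=\sum_{r=1}^ny_r$. By Lemma \ref{chain},
\[
\|Tw\|\geq\frac{\delta n}{2m_h}-4n^2\e\geq\frac{\delta n}{4m_h}.
\]

Since $h_r>p_{r-1}$, Lemma \ref{average} shows that $(y_r)_{r=1}^n$ is a $9C$-RIS. Let $I$ be an interval and let $\ga'$ be any chain of weight $h$. Its tests are of the form $e_{\eta'_s}$, where $\eta'_s$ has weight $h'_s=\sigma(\ga'_{s-1})$. By \eqref{eval},
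\[
\|e_{\ga'}y_I\|\leq\sum_{r,s}\|y_r(\ga'_s)\|+\sum_{h'_s\neq h_r}\|e_{\eta'_s}y_r\|+\sum_{h'_s=h_r}\|e_{\eta'_s}y_r\|.
\]
There are at most $n^2$ pairs $(r,s)$, and $m_{h_r},m_{h'_s}\geq n^2$ by \eqref{code}. By Lemma \ref{average}, the first two sums are at most $C$ and $9C$.

If $h'_s=h_r$, the injectivity of $\sigma$ gives $s=r$ and $\ga'_{r-1}=\ga_{r-1}$. For all such $r$ except the largest, it follows that $e_{\eta'_r}=e_{\eta_r}$. So the third sum is at most $n\e+3C\leq4C$. Hence $\|e_{\ga'}y_I\|\leq14C$. Apply Lemma \ref{basic} with the constant $14C$ and $\theta=m_h^{-2}$ to obtain
\[
\|w\|\leq14C\big(c_h+2n/m_h^2\big)\leq42Cn/m_h^2.
\]

Step 2 gives $\|T\|\geq\delta m_h/(168C)$ for every odd $h$, a contradiction.
\end{proof}

\subsection{Identification of the multiplier}
Put $a_i=(QTz_i)_i$. By the definition of $\X_K$, these functions belong to $C(K)$.

\begin{lem}\label{transfer}
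Let $(x_k)_k$ be regular, let $(b_k)_k$ be an escaping sequence of basic tests with $\|b_kx_k\|\leq1$, and let $i_k\to\infty$. Suppose that $b_kz_{i_k}=0$ and $(Qx_k)_{i_k}=0$ for all $k$. Then
\[
\|b_kTx_k-a_{i_k}b_kx_k\|\to0.
\]
\end{lem}

\begin{proof}
Choose $v_k$ in the dense sequence attached to $b_k$ with $\|v_k-b_kx_k\|\leq1/k$. Choose $l_k\geq i_k$ so large that the maps
\[
d_kx=x(l_k,i_k)\quad\text{and}\quad b'_kx=b_kx-(d_kx)v_k
\]
form escaping sequences of tests, $d_kx_k=0$, and $\|d_kTz_{i_k}-a_{i_k}|_{D_{l_k}}\|\leq1/k$. The second requirement can be met because $x_k$ is a block with $(Qx_k)_{i_k}=0$, and the third by \eqref{limits}.

Now $b'_k(x_k+z_{i_k})=b_kx_k-v_k$ tends to zero in norm, $b_kz_{i_k}=0$, and $d_kx_k=0$. By Proposition \ref{killer}, the first three terms on the right side of
\[
b_kTx_k=b'_kT(x_k+z_{i_k})-b_kTz_{i_k}+(d_kTx_k)v_k+(d_kTz_{i_k})v_k
\]
tend to zero in norm. The last term differs from $a_{i_k}b_kx_k$ by at most $(1+2\|T\|)/k$.
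\end{proof}

\begin{proof}[Proof of Theorem \ref{symbol}]
Let $s_k,i_k\to\infty$ with $s_k\neq i_k$. By \eqref{limits} and the density of $D$, there are $l_k\geq s_k$ such that
\[
\big\|(Tz_{s_k})(l_k,s_k)-a_{i_k}|_{D_{l_k}}\big\|\geq\|a_{s_k}-a_{i_k}\|_\infty-1/k.
\]
Apply Lemma \ref{transfer} with $x_k=z_{s_k}$ and $b_kx=x(l_k,s_k)$. Since $b_kx_k=1$, the left side tends to zero. So $(a_i)_i$ is a Cauchy sequence.
\end{proof}

\subsection{Compactness}

\begin{prop}\label{criterion}
If $\|Tx_k\|\to0$ for every regular sequence $(x_k)_k$, then $T$ is compact.
\end{prop}

\begin{proof}
It is first shown that $\|TR_p|_{\X_0}\|\to0$. Otherwise there are $\delta>0$, integers $q_0<q_1<\cdots$, and vectors $x_k$, supported on nodes with rank in $(q_{k-1},q_k]$, such that $\|x_k\|\leq1$ and $\|Tx_k\|\geq\delta$.

Let $J\subset\N\cup\{0\}$. By triangularity there is a unique vector $x_k^J=P_{q_k}x_k^J$ such that, for $\rank(\ga)\leq q_k$,
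\[
e_\ga x_k^J=\begin{cases}e_\ga x_k&\text{if the weight of $\ga$ is in $J$},\\0&\text{otherwise.}\end{cases}
\]
It is supported on nodes with rank in $(q_{k-1},q_k]$ and has norm at most $2$. If $\ga$ is a chain of weight $j\notin J$, then
\begin{equation}\label{cut}
\|e_\ga x_k^J\|\leq8/m_j.
\end{equation}
Indeed, the left side is zero if $\rank(\ga)\leq q_k$. Otherwise only the last term of \eqref{split}, with $p=q_k$, can be non-zero.

For $N\in\N$ write $x_k=x_k^{[0,N]}+x_k^{(N,\infty)}$. By \eqref{cut}, $(x_k^{[0,N]})_k$ is regular with constant $2m_N$. So there are $k_1<k_2<\cdots$ with $\|Tx_{k_N}^{[0,N]}\|\leq\delta/2$. Again by \eqref{cut}, $(x_{k_N}^{(N,\infty)})_N$ is regular with constant $8$. Its images under $T$ have norm at least $\delta/2$, contrary to the hypothesis.

For $p<q$ one has $\|TP_q-TP_p\|=\|TR_pP_q\|\leq2\|TR_p|_{\X_0}\|$. Thus the finite rank operators $TP_p$ converge in $\LL(\X_K)$ to a compact operator $T'$, which agrees with $T$ on $\X_0$. The difference $T-T'$ factors through $\X_K/\X_0=c_0(C(K))$. It is compact by Proposition \ref{fromCK}.
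\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
If $T$ is compact then $\varphi_T=0$, because $(z_i)_i$ is weakly null.

Conversely, let $\varphi_T=0$ and suppose that $T$ is not compact. By Proposition \ref{criterion}, there is a regular sequence with $\|x_k\|\leq1/3$ and $\inf_k\|Tx_k\|>0$. By Proposition \ref{norming}, after passing to a subsequence there is an escaping sequence of basic tests with $\inf_k\|b_kTx_k\|>0$. Choose $i_k\geq k$ after the intervals of both $x_k$ and $b_k$. Lemma \ref{transfer} applies, and $\|a_{i_k}\|_\infty\to0$. Hence $\|b_kTx_k\|\to0$, a contradiction.
\end{proof}

\section{Compact spaces of weight above the continuum}\label{neg}

In this section $K$ is an arbitrary compact space. Suppose that $\Cal(X)$ is isomorphic to $C(K)$ as an algebra, and let $\Theta:\LL(X)\to C(K)$ be the resulting surjective homomorphism. Its kernel is $\mathcal K(X)$. It is bounded, because characters of a Banach algebra are contractive. By the open mapping theorem there is $\lambda>0$ such that each $f\in C(K)$ has a preimage of norm at most $\lambda\|f\|_\infty$.

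A copy of $c_0$ in the underlying space also serves as an obstruction in \cite{AA}. The version needed here is the following.

\begin{lem}\label{noc0}
The space $X$ does not contain $c_0$.
\end{lem}

\begin{proof}
Let $\iota:c_0\to X$ be an embedding. By the Josefson-Nissenzweig theorem (\cite[Chapter XII]{D}), $X^*$ contains a normalized weak$^*$-null sequence. This defines a non-compact operator $J:X\to c_0$. If $J\iota$ is compact, then $\Theta(\iota J)$ is a non-zero function whose square is zero, which is absurd. If $J\iota$ is not compact, then the identity of $c_0$ factors through it, say $AJ\iota B=I$. The map $S\mapsto\iota BSAJ$ then embeds the non-commutative algebra $\Cal(c_0)$ into $\Cal(X)$, which is also absurd.
\end{proof}

\subsection{A lifting theorem}
The next result is due to Heinrich and Mankiewicz \cite{HM} and to Sims and Yost \cite{SY}. In this form it is contained in \cite[Lemma III.4.3]{HWW}.

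\begin{thm}\label{SYthm}
Let $X$ be a Banach space and let $W$ be a separable subspace of $X^*$. There are a separable closed subspace $Y$ of $X$ and a linear isometry $E:Y^*\to X^*$ such that $(Ey^*)|_Y=y^*$ for all $y^*\in Y^*$ and $W\subset E(Y^*)$.
\end{thm}

For a compact operator $S:Y\to X$, the operator $S^{**}$ takes values in $X$. So $\widetilde S=S^{**}E^*|_X$ is a compact operator on $X$, and the map $S\mapsto\widetilde S$ is linear and contractive. Moreover,
\begin{equation}\label{recover}
\widetilde{C|_Y}=C\quad\text{whenever $C\in\mathcal K(X)$ and $C^*(X^*)\subset W$}.
\end{equation}
Indeed, $E(w|_Y)=w$ for $w\in W$. Hence, for $x\in X$ and $x^*\in X^*$,
\[
x^*\big(\widetilde{C|_Y}x\big)=E\big((C^*x^*)|_Y\big)(x)=x^*(Cx).
\]

\begin{thm}\label{lifting}
Suppose that $C(K)$ is isomorphic to $\Cal(X)$. Let $(f_n)_n$ in $C(K)$ satisfy $\|\sum_{n\in F}f_n\|_\infty\leq1$ for all finite sets $F$, and let $(g_\beta)_{\beta<\cc^+}$ be any family in $C(K)$. Then there are $\beta\neq\beta'$ and an operator $U:\ell_\infty\to C(K)$ that maps the $n$'th unit vector to $(g_\beta-g_{\beta'})f_n$, for every $n$.
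\end{thm}

\begin{proof}
Choose operators $A_n$ and $B_\beta$ with $\Theta(A_n)=f_n$ and $\Theta(B_\beta)=g_\beta$. For each finite $F$ write
\[
\sum_{n\in F}A_n=T_F+C_F,\qquad\|T_F\|\leq\lambda,\quad C_F\in\mathcal K(X).
\]
The closed span $W$ of the ranges of the countably many compact operators $C_F^*$ is separable. Let $Y$ and $E$ be given by Theorem \ref{SYthm}.

There are at most $\cc$ bounded bilinear forms on $W\times Y$. So the forms $(w,y)\mapsto w(B_\beta y)$ coincide for two indices $\beta\neq\beta'$. With $B=B_\beta-B_{\beta'}$, this implies that
\begin{equation}\label{vanish}
C_FB|_Y=0\quad\text{for all finite }F.
\end{equation}

The commutators $H_n=BA_n-A_nB$ are compact, since $C(K)$ is commutative. Put
\[
A'_n=BA_n-\widetilde{H_n|_Y}.
\]
Then $\Theta(A'_n)=(g_\beta-g_{\beta'})f_n$. For a finite set $F$ consider the compact operator
\[
S_F=BC_F-\sum_{n\in F}H_n=T_FB-BT_F+C_FB.
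\]
By \eqref{vanish}, $\|S_F|_Y\|\leq2\lambda\|B\|$. By \eqref{recover}, applied to $BC_F$,
\[
\sum_{n\in F}A'_n=BT_F+\widetilde{S_F|_Y},\qquad\text{and hence}\qquad\Big\|\sum_{n\in F}A'_n\Big\|\leq3\lambda\|B\|.
\]

Thus $\sum_nA'_nx$ is weakly unconditionally Cauchy for each $x\in X$. By Lemma \ref{noc0} and the Bessaga-Pe\l czy\'nski theorem (\cite[Chapter V]{D}), it converges unconditionally. So for $\alpha\in\ell_\infty$ the series $\sum_n\alpha_nA'_n$ converges strongly to an operator of norm at most $12\lambda\|B\|\|\alpha\|_\infty$. Define $U\alpha=\Theta(\sum_n\alpha_nA'_n)$.
\end{proof}

\begin{cor}\label{metr}
For these indices $\beta\neq\beta'$ and every closed metrizable set $M\subset K$, the sequence $((g_\beta-g_{\beta'})f_n)_n$ tends to zero uniformly on $M$.
\end{cor}

\begin{proof}
Compose $U$ with the restriction to $M$. By Grothendieck's theorem, an operator from $\ell_\infty$ to the separable space $C(M)$ is weakly compact. By the Dunford-Pettis property of $\ell_\infty$, it maps the unit vectors to a norm-null sequence (see \cite[Chapter VI]{DU}).
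\end{proof}

\subsection{Proof of Theorem \ref{B}}
In each case, suppose that $C(K)$ is isomorphic to a Calkin algebra.

\begin{proof}[Proof of (b)]
Take disjointly supported functions $f_n\in C(K_1)$ of norm one and distinct functions $g_\beta\in C(K_2)$, $\beta<\cc^+$. Regard all of them as functions on $K$. For any $\beta\neq\beta'$ there is $s\in K_2$ with $g_\beta(s)\neq g_{\beta'}(s)$. The set $M=K_1\times\{s\}$ then contradicts Corollary \ref{metr}.
\end{proof}

\begin{proof}[Proof of (a)]
Let $\pi:\{0,1\}^I\to K$ be a continuous surjection and use it to regard $C(K)$ as a subalgebra of $C(\{0,1\}^I)$. Since $w(K)>\cc$, there are distinct real functions $\phi_\beta\in C(K)$, $\beta<\cc^+$. Each depends on a countable set $I_\beta\subset I$.

As $\cc^{\aleph_0}=\cc$, the $\Delta$-system lemma gives a subfamily of size $\cc^+$ in which any two of the sets $I_\beta$ intersect in the same set $I_*$. There are only $\cc$ continuous functions on a countable cube. After passing to a further subfamily and relabeling, one may therefore identify every $I_\beta\setminus I_*$ with one countable set $J$ in such a way that
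\[
\phi_\beta(t)=\phi\big(t|_{I_*},\,t|_{I_\beta\setminus I_*}\big)
\]
for a single continuous function $\phi$ on $\{0,1\}^{I_*}\times\{0,1\}^J$.

The $\phi_\beta$ are distinct, so $\phi(s,u_0)\neq\phi(s,u_1)$ for some $s,u_0,u_1$. Choose a continuous $\theta:\mathbb R\to[0,1]$ that sends these two values to $0$ and $1$, and put $g_\beta=\theta\circ\phi_\beta\in C(K)$. The sets $I_\beta\setminus I_*$ are pairwise disjoint. Hence every prescription of values $0$ and $1$ for the functions $g_\beta$ is attained at some point.

For $n<\omega$ let $f_n=g_n\prod_{i<n}(1-g_i)$. These functions are non-negative and their sum is at most one. If $\omega\leq\beta<\beta'<\cc^+$, then $\|(g_\beta-g_{\beta'})f_n\|_\infty=1$ for every $n$. For fixed $\beta,\beta'$, these products depend on a common countable set $I'\subset I$. They therefore attain their norms on
\[
M=\pi\big(\{t:t=0\text{ outside }I'\}\big).
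\]
This set is a continuous image of a compact metric space, so it is closed and metrizable. This contradicts Corollary \ref{metr}, applied to the family $(g_\beta)_{\omega\leq\beta<\cc^+}$.
\end{proof}

\section{Open problems}\label{problems}

Theorem \ref{B} leaves one natural range of weights in which every $C(K)$ might be a Calkin algebra.

\begin{problem}
Is $C(K)$ a Calkin algebra for every compact space $K$ of weight at most $\cc$? Is this so at least for weight $\aleph_1$?
\end{problem}

Theorem \ref{lifting} gives no information in this range, while Lemma \ref{sens} depends on the product structure of the cube. A concrete test case is the space obtained from $\beta\N$ by identifying two non-isolated points.

Above the continuum there are also compact spaces to which Theorem \ref{B} does not apply, such as one-point compactifications of large discrete sets.

\begin{problem}
Is there a compact space $K$ with $w(K)>\cc$ for which $C(K)$ is a Calkin algebra?
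\end{problem}

\end{document}
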